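# A one-process proof of the verification theorem for Dynkin games with a privately known drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Ekström and Glover gave a verification theorem for zero-sum stopping games in which only one player knows the drift of a diffusion. We give a short proof that stays under the original probability measure and follows one continuous process, the candidate value of the true type. We also show that one clause of the original statement can fail when the two payoffs coincide on an uncountable set. We prove that clause in all other cases, prove the remaining clauses without restriction, and give a saddle point that is valid in every case.

## 1. Introduction

### Known results

The verification theorem is Theorem 5.1 of De Angelis, Ekström and Glover [1]. It turns a solution of a system of quasi-variational inequalities into a saddle point.

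Their proof first rewrites the game as a three-player game of singular control and stopping, using filtering and changes of measure [1, Section 3]. It then expands products of survival probabilities and value functions by Itô's formula, separately for each player, and matches the Stieltjes integrals and jumps with the rewritten payoffs. Lack of smoothness is handled by citing a mollification argument. I know of no other proof of this theorem.

De Angelis, Merkulov and Palczewski [2] later proved that saddle points exist under general information structures. De Angelis, Palczewski and Smith [3] characterised them by super- and submartingale conditions; see also [4]. The results of [3] assume payoffs with integrable supremum, which fails in the example solved in [1]. Their martingale conditions would also still have to be deduced from the differential inequalities, and the link given in [3] is described there as informal.

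### What is new

Let $\theta$ be the hidden type, $u^\theta$ its candidate value function, and $Z$ the state together with the adjusted likelihood ratio of [1]. We work only with
$$V_t=u^\theta(Z_t).$$
This process is continuous and equals the appropriate payoff at each player's candidate stopping time. Optional stopping gives one saddle inequality, and Bayes' rule gives the other. The proof is in Section 3.

| In [1] | Here |
|---|---|
| Payoffs are rewritten as singular-control functionals under new measures. | The original payoff is used throughout. |
| Itô's formula is applied with an arbitrary control of the informed player. | A deviation is just a stopping time for $V$. |
| Reflection and jump terms are computed type by type and matched with payoffs. | These terms are zero. |
| The equality cases are verified separately for each player. | They follow from the two inequalities. |
| Mollification up to the reflecting boundary is cited. | Only interior mollification is needed, and it is proved. |

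The proof also reveals an exception to the original statement, involving the set where the two payoffs coincide. Section 4 settles it. That section is not needed when the payoffs are strictly ordered, as they are in the example of [1].

The overall scheme is the classical martingale verification for games with full information [5]. The adjusted likelihood ratio and its Bayesian meaning come from [1, Section 4]. Linking the players' values by averaging is a theme of [3]. The mollifier estimate is the usual Friedrichs commutator argument.

## 2. Setting and statement

### The game

Let $W$ be a Brownian motion, $U$ uniform on $[0,1]$, and $\theta\in\{0,1\}$ with $\mathbb P(\theta=1)=\pi\in(0,1)$, all independent. Let
$$dX_t=\mu_\theta(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,$$
on an open interval $I$ with unattainable endpoints. The coefficients are Lipschitz and $\sigma>0$.

Let $\mathbb F=(\mathcal F_t)$ and $\mathbb G$ be the usual augmentations of the filtrations generated by $X$ and by $(\theta,U,W)$. Put $\mathbb P^i=\mathbb P(\cdot\mid\theta=i)$. Then $W$ is a $\mathbb G$-Brownian motion under $\mathbb P$ and under each $\mathbb P^i$.

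The maximiser chooses $\tau$ in the set $\mathcal T$ of finite $\mathbb F$-stopping times. The minimiser chooses two right-continuous, nondecreasing, $\mathbb F$-adapted processes $A^0,A^1$ with values in $[0,1]$ and $A^i_{0-}=0$. These generate her stopping time
$$\gamma=\inf\{t\ge0:A^\theta_t>U\}.$$
Thus $\gamma$ is a $\mathbb G$-stopping time, and its distribution function given $(\theta,W)$ is $A^\theta$.

For continuous functions $0\le f\le g$, put
$$R(\tau,\gamma)=f(X_\tau)1_{\{\tau<\gamma\}}+g(X_\gamma)1_{\{\gamma\le\tau\}},\qquad J=\mathbb E R,\qquad J^i=\mathbb E^iR.$$
The $J^i$ are the costs of the two types in the agent-form game of [1], and $J=(1-\pi)J^0+\pi J^1$.

Put $\omega=(\mu_1-\mu_0)/\sigma$ and $\varphi_0=\pi/(1-\pi)$. Define the $\mathbb F$-adapted process
$$\Phi_t=\varphi_0\exp\Big(\int_0^t\frac{\omega}{\sigma}(X_s)\,\big(dX_s-\mu_0(X_s)ds\big)-\frac12\int_0^t\omega^2(X_s)\,ds\Big).$$
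Since $\int_0^t\omega^2(X_s)ds<\infty$ under both laws, Girsanov's theorem [6, Chapter 7] says that $\Phi_t/\varphi_0$ is the density of $\mathbb P^1$ with respect to $\mathbb P^0$ on $\mathcal F_t$. Hence, by optional sampling of a bounded martingale,
$$\mathbb P(\theta=1\mid\mathcal F_\tau)=\Phi_\tau/(1+\Phi_\tau),\qquad\tau\in\mathcal T.$$

On $\mathcal O=I\times(0,\infty)$, the generator of $(X,\Phi)$ under $\mathbb P^i$ is
$$L^i=\tfrac12\sigma^2\partial_{xx}+\sigma\omega\varphi\,\partial_{x\varphi}+\tfrac12\omega^2\varphi^2\partial_{\varphi\varphi}+\mu_i\partial_x+i\,\omega^2\varphi\,\partial_\varphi .$$
For a pair of functions $h=(h^0,h^1)$ write $\hat h=h^0+\varphi h^1$. The product rule gives
$$L^0\hat h=L^0h^0+\varphi L^1h^1.\tag{1}$$

### The hypotheses of [1]

Let $u^0,u^1:\mathcal O\to[0,\infty)$ be continuous and put $u=u^0+\varphi u^1$. Define
$$S=\{u\le(1+\varphi)f\},\qquad S^i=\{u^i\ge g\},\qquad B=S^0\cup S^1,$$
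and the open sets $D=\mathcal O\setminus B$ and $G=D\setminus S$. Closures are taken in $\mathcal O$. Assume the following for $i=0,1$.

**(H1)** $u\in W^{2,\infty}_{loc}(D)\cap C^1(\overline D)$ and $u^i\in C^2(\overline G)$.

**(H2)** $\max\{L^0u,(1+\varphi)f-u\}=0$ a.e. in $D$, and $L^iu^i=0$ in $G$.

**(H3)** $u^i\le g$ everywhere, $u^i=f$ on $S$, and $u^i_\varphi=0$ on $B$.

**(H4)** A strategy $\gamma^*$ is generated by processes $\Gamma^0,\Gamma^1$ that stay below $1$ at finite times and have no common jumps. Put
$$r_t=\frac{1-\Gamma^1_t}{1-\Gamma^0_t},\qquad Z_t=(X_t,\,r_t\Phi_t),\qquad Z_{0-}=z_0=(x_0,\varphi_0).$$
Almost surely:

- $Z_t\in\overline D$ for all $t\ge0$;
- $d\Gamma^i$ is carried by $\{t:Z_{t-}\in S^i\}$;
- when $\Gamma^i$ jumps, the vertical segment $[Z_{t-},Z_t]$ lies in $S^i$.

**(H5)** The time $\tau^*=\inf\{t\ge0:Z_t\in S\}$ is finite a.s., and $\mathbb E^i[u^i(Z_{\tau_n^i});\,\tau_n^i<\tau^*]\to0$, where
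$$\tau_n^i=n\wedge\inf\Big\{t:\int_0^{t\wedge\tau^*}\big((\sigma u^i_x)^2+(\omega\varphi u^i_\varphi)^2\big)(Z_s)\,ds\ge n\Big\}.$$

We read these conditions as they are used in the proof in [1].

- A $C^k$ function on a closed set is the restriction of a function in $C^k(\mathcal O)$, so that Itô's formula applies.
- The condition $u^i_\varphi=0$ also covers the boundary derivatives supplied by (H1). That is, they satisfy $u^i_\varphi=0$ on $B\cap\overline G$ and $u_\varphi=u^1$ on $B\cap\overline D$.
- In [1], the factor $\varphi^2$ in the localising times $\tau^i_n$ is misprinted as $\varphi$.

A second transversality condition assumed in [1], along times defined from $u$, will not be needed.

### The theorem

Put
$$K=\{x\in I:f(x)=g(x)\},\qquad \rho=\inf\{t\ge0:X_t\in K\},\qquad \mathrm{val}=\frac{u(z_0)}{1+\varphi_0}.$$

**Theorem.** *Assume (H1)–(H5).*

*(a) For $i=0,1$ and every strategy $\gamma$, we have $u^i(z_0)=J^i(\tau^*,\gamma^*)\le J^i(\tau^*,\gamma)$. In particular, $(1+\varphi_0)J(\tau^*,\gamma^*)=u(z_0)$.*

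*(b) The game has value $\mathrm{val}$, and $(\tau^*,\gamma^*\wedge\rho)$ is a saddle point.*

*(c) If $K$ is empty, finite or countable, then $(\tau^*,\gamma^*)$ is a saddle point. By (a), it is then also a Nash equilibrium of the agent-form game.*

In [1] the value is multiplied by $1+\varphi_0$, and (c) is asserted without a condition on $K$. Section 4.1 shows that the condition is needed. If $f<g$, then $\rho=\infty$, so (a) and (b) already give the whole theorem of [1].

## 3. Proof of (a) and (b)

By (H3), and because $S$ is closed,
$$u\ge(1+\varphi)f,\qquad S\cap B=K\times(0,\infty),\qquad \overline D\setminus S\subset\overline G.\tag{2}$$
In particular $\tau^*\le\rho$. Fix extensions $\tilde u^i\in C^2(\mathcal O)$ of $u^i|_{\overline G}$. By continuity, $L^i\tilde u^i=0$ on $\overline G$.

### Step 1. The process $V_t=u^\theta(Z_t)$

The process $Z$ jumps only along vertical segments in $B$, and both $u^i$ are constant on these segments. So $V$ is continuous, $V_0=u^\theta(z_0)$, and $\mathbb EV_0=\mathrm{val}$.

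We have $Z_{\tau^*}\in S$. Since $\gamma^*$ has conditional law $d\Gamma^\theta$, we also have $Z_{\gamma^*-}\in S^\theta$ a.s. on $\{\gamma^*<\infty\}$. Therefore
$$0\le V\le g(X),\qquad V_{\tau^*}=f(X_{\tau^*}),\qquad V_{\gamma^*}=g(X_{\gamma^*})\ \text{ if }\gamma^*<\infty.\tag{3}$$

For a pair $h$ of $C^2$ functions, Itô's formula in $\mathbb G$ reads
$$h^\theta(Z_t)=h^\theta(Z_0)+\int_0^tL^\theta h^\theta(Z_s)\,ds+\int_0^t(\sigma h^\theta_x+\omega\varphi h^\theta_\varphi)(Z_s)\,dW_s+N_t(h^\theta).\tag{4}$$
Here, with $r^c$ the continuous part of $r$,
$$N_t(\psi)=\int_0^t\psi_\varphi(Z_s)\Phi_s\,dr^c_s+\sum_{0<s\le t}\big(\psi(Z_s)-\psi(Z_{s-})\big).$$
By (H4), only points of $B$ contribute to $N$. Thus $N(h^\theta)$ vanishes for as long as $Z$ stays in a closed set $Q$ such that
$$h^i=u^i\quad\text{and}\quad h^i_\varphi=0\qquad\text{on }Q\cap B,\quad i=0,1.\tag{5}$$

### Step 2. The informed player

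Before $\tau^*$, the process $Z$ stays in $\overline G$, where $h^i=\tilde u^i$ satisfies (5) and $L^ih^i=0$. So $V_t-V_0$ equals the stochastic integral in (4) for $t<\tau^*$, and by continuity for $t=\tau^*$. Under $\mathbb P^i$, its quadratic variation at $\tau^*\wedge\tau^i_n$ is at most $2n$.

Any strategy $\gamma$ is a $\mathbb G$-stopping time, and $V_{\tau^*\wedge\gamma}\le R(\tau^*,\gamma)$ by (3). Optional stopping gives
$$u^i(z_0)=\mathbb E^iV_{\tau^*\wedge\gamma\wedge\tau_n^i}\le J^i(\tau^*,\gamma)+\mathbb E^i[V_{\tau^i_n};\,\tau^i_n<\tau^*].$$
By (H5),
$$u^i(z_0)\le J^i(\tau^*,\gamma),\qquad\text{and hence}\qquad \mathrm{val}\le J(\tau^*,\gamma).\tag{6}$$

### Step 3. Smoothing

The $u^i$ may have kinks on $\partial S$, which we now remove. For smooth $\chi$, write $[L^0,\chi]\psi=L^0(\chi\psi)-\chi L^0\psi$. This is a first-order operator in $\psi$, and it vanishes wherever $\chi$ is locally constant. Let $\eta_\delta$ be a standard even mollifier.

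**Lemma.** *Let $Q\subset\overline D$ be compact and disjoint from $K\times(0,\infty)$. For every $\varepsilon>0$ there is a $C^2$ pair $h$ that satisfies (5) and*
$$|h^i-u^i|\le\varepsilon,\qquad|\nabla(\hat h-u)|\le\varepsilon,\qquad L^0\hat h\le\varepsilon\qquad\text{on }Q.$$

*Proof.* By (2), $Q\cap S$ is a compact subset of $D$, and $Q\setminus S\subset\overline G$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $Q\cap S$. For small $\delta$, set
$$h^0=(1-\chi)\tilde u^0+\chi\,(\eta_\delta*u^0),\qquad h^1=(1-\chi)\tilde u^1+\frac{\chi}{\varphi}\,\big(\eta_\delta*(\varphi u^1)\big).$$
Then (5) holds, since $\chi$ vanishes near $B$. Also $h^i\to u^i$ uniformly on $Q$ as $\delta\to0$.

With $\tilde u=\tilde u^0+\varphi\tilde u^1$ and $u_\delta=\eta_\delta*u$, we have $\hat h=(1-\chi)\tilde u+\chi u_\delta$. Hence
$$L^0\hat h=(1-\chi)L^0\tilde u+[L^0,\chi](u_\delta-\tilde u)+\chi L^0u_\delta .$$
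The first term vanishes on $Q$ by (1). The functions $\tilde u$ and $u$ agree to first order on $\overline G$, and $u_\delta\to u$ in $C^1$ on $\operatorname{supp}\chi$. So the second term and $\nabla(\hat h-u)$ tend to zero uniformly on $Q$.

For the third term, $\eta_\delta*L^0u\le0$ on $\operatorname{supp}\chi$ by (H2). The difference $L^0u_\delta-\eta_\delta*L^0u$ is a finite sum of terms
$$\int\eta_\delta(z-y)\,\big(a(z)-a(y)\big)\,\partial^\alpha u(y)\,dy,\qquad|\alpha|\le2,$$
where $a$ is a coefficient of $L^0$. These tend to zero uniformly on $\operatorname{supp}\chi$, because $a$ is continuous and $\partial^\alpha u$ is locally bounded in $D$. ∎

### Step 4. The uninformed player

Let $\tau\in\mathcal T$. Given $\mathcal F_\tau$, the types have odds $\Phi_\tau$, and type $i$ has not yet stopped with probability $1-\Gamma^i_\tau$. So Bayes' rule gives, for a bounded or nonnegative pair $h$,
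$$\mathbb E\big[h^\theta(Z_\tau)1_{\{\tau<\gamma^*\}}\mid\mathcal F_\tau\big]=c_\tau\,\hat h(Z_\tau),\qquad c=\frac{1-\Gamma^0}{1+\Phi}\in(0,1).\tag{7}$$
Apply this to $(f,f)$ and to $(u^0,u^1)$, and use $(1+\varphi)f\le u$. On $\{\gamma^*\le\tau\}$ use (3). The result is
$$J(\tau,\gamma^*)\le\mathbb EV_{\tau\wedge\gamma^*}.\tag{8}$$
We claim that, for $\tau\le\rho$,
$$\mathbb EV_{\tau\wedge\gamma^*}\le\mathbb EV_0.\tag{9}$$

Suppose first that $\tau\le T$ for a constant $T$, and that $Z$ stays in a compact set $Q\subset\overline D$ during $[0,\tau)$. Put $\zeta=\tau\wedge\gamma^*$ and $N_{0-}=0$. Let $t\uparrow\zeta$ in (4) and take expectations; the event $\{\zeta=0\}$ contributes nothing. The stochastic integral has mean zero. Evaluate the drift term by Fubini's theorem, (7) at time $t$, and (1). Since $V$ is continuous, every $C^2$ pair $h$ satisfies
$$\mathbb E[V_\zeta-V_0]\le2\max_i\sup_Q|h^i-u^i|+\mathbb E\int_0^\tau c_t\,L^0\hat h(Z_t)\,dt+\mathbb EN_{\zeta-}(h^\theta).\tag{10}$$
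If $Q$ avoids $K\times(0,\infty)$, the Lemma makes the right side at most $(2+T)\varepsilon$. This proves (9) for such $\tau$.

For general $\tau\le\rho$, exhaust $(I\setminus K)\times(0,\infty)$ by increasing, relatively compact open subsets. The exit times $\rho_m$ of $Z$ from these sets increase to $\rho$. Apply (9) to $\tau\wedge\rho_m\wedge m$. Since $V$ is continuous and nonnegative, Fatou's lemma gives (9) for $\tau$.

### Step 5. Conclusion

By (8) and (9), $J(\tau^*,\gamma^*)\le\mathrm{val}$. So both type inequalities in (6) are equalities when $\gamma=\gamma^*$. This proves (a).

The time $\gamma^*\wedge\rho$ is the strategy generated by the processes $\Gamma^i_t\vee1_{\{t\ge\rho\}}$. At time $\rho$ it does not matter who stops, so for every $\tau\in\mathcal T$ and every $\gamma$,
$$J(\tau,\gamma^*\wedge\rho)=J(\tau\wedge\rho,\gamma^*)\le\mathrm{val}\le J(\tau^*,\gamma).$$
This proves (b). ∎

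## 4. When the payoffs touch

The closed set $K$ is nowhere dense under (H4). Indeed, $Z$ stays in $\overline D$, while $X$ enters every open subinterval of $I$ with positive probability.

### 4.1 A counterexample for every uncountable $K$

Let $K\subset I=\mathbb R$ be closed, nowhere dense and uncountable. It contains a Cantor set, so it carries an atomless probability measure $\nu$ with compact support. Take $\sigma=1$, $\mu_0=-1$, $\mu_1=0$, and
$$f(x)=\int(x-y)^+\,\nu(dy),\qquad g=f+\operatorname{dist}(\cdot,K),\qquad u^0=u^1=f,\qquad\Gamma^0=\Gamma^1=0.$$

Then $S=\mathcal O$, $G=\varnothing$, $D=(\mathbb R\setminus K)\times(0,\infty)$ and $\overline D=\mathcal O$. The function $f$ is $C^1$, nondecreasing, and locally affine off $K$. So $u=(1+\varphi)f$ is $C^1$ on $\mathcal O$ and smooth in $D$, where $L^0u=-f'\le0$. All hypotheses hold, with $\tau^*=0$ and $\gamma^*=\infty$. In particular, every transversality condition in [1] is trivial.

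However, for deterministic $t\to\infty$,
$$J(t,\gamma^*)\ge\pi\,\mathbb Ef(x_0+W_t)\to\infty.$$
So $(\tau^*,\gamma^*)$ is not a saddle point.

If $K$ has positive measure, we can give $\nu$ a bounded density, and then even $u\in W^{2,\infty}_{loc}(\mathcal O)$. The step that fails in [1] is the mollification: $L^0u\le0$ is known only in $D$, while $Z$ moves in $\overline D$.

### 4.2 Proof of (c)

Let $K$ be at most countable. By (6) and (8), it suffices to prove (9) for all $\tau\in\mathcal T$. By stopping and Fatou's lemma, we may assume that $\tau\le T$, that $\int_{(0,\tau)}\Phi\,|dr|\le T$, and that $Z$ stays in a compact rectangle $H=I_0\times I_1\subset\mathcal O$ during $[0,\tau)$. We will use (10) with $Q=H\cap\overline D$.

Put $K_0=K\cap I_0=\{k_1,k_2,\dots\}$. Let $F\in C^1_c(\mathbb R^2)$ agree near $H$ with a $C^1$ extension of $u|_{\overline D}$.

**Cutting out $K_0$.** For every $\varepsilon>0$ there are smooth functions $\beta(x)\in[0,1]$ and $q(x,\varphi)$, and a Borel function $e(x)\ge0$, with the following properties. We have $\beta=0$ near $K_0$ and $\beta=1$ at distance at least $\varepsilon$ from $K_0$. Moreover,
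$$\|\beta F+q-F\|_{C^1}\le\varepsilon,\qquad [L^0,\beta]F+L^0q\le e\ \text{ on }H,\qquad\int e\,dx\le\varepsilon.\tag{11}$$

To construct them, start from $(\beta,q,e)=(1,0,0)$. At stage $m$, put $P=\beta F+q\in C^1_c$ and $P_\delta=\eta_\delta*P$. Since $\nabla P$ is uniformly continuous and $\eta_\delta$ is even, we have uniformly
$$P_\delta-P=o(\delta),\qquad\nabla(P_\delta-P)=o(1),\qquad\nabla^2P_\delta=o(1/\delta).$$
Let $\kappa(x)=\kappa_0((x-k_m)/\delta)$, where $\kappa_0$ is a fixed smooth $[0,1]$-valued function supported in $[-1,1]$ and equal to $1$ near $0$. Replace $(\beta,q)$ by
$$\big((1-\kappa)\beta,\ (1-\kappa)q+\kappa P_\delta\big).$$

This changes $P$ by $\kappa(P_\delta-P)$, which is $o(1)$ in $C^1$. It multiplies $[L^0,\beta]F+L^0q$ by $1-\kappa$ and then adds
$$\kappa L^0P_\delta+[L^0,\kappa](P_\delta-P).$$
On $H$, the added term is bounded in absolute value by $o(1/\delta)1_{\{|x-k_m|\le\delta\}}$. Add this bound, whose integral is $o(1)$, to $e$. Choose $\delta<\varepsilon$ so that both $o(1)$ errors are at most $2^{-m}\varepsilon$. By compactness, $\beta$ vanishes near all of $K_0$ after finitely many stages, and we stop there.

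**Applying (10).** Take a pair $v$ from the Lemma for the compact set $Q\cap\{x\in\operatorname{supp}\beta\}$, and put
$$h^i=\beta v^i+\frac q{1+\varphi},\qquad w=\frac F{1+\varphi}.$$
Choose the tolerance in the Lemma below $\varepsilon$, and so small that on $Q$
$$L^0\hat h=\beta L^0\hat v+[L^0,\beta](\hat v-F)+[L^0,\beta]F+L^0q\le\varepsilon+e.$$
By (11),
$$h^i=\beta v^i+(1-\beta)w+O(\varepsilon)\quad\text{in }C^1(H).$$
On $Q\cap\{x\in K\}$, (2) and (H3) give $w=u^i=f$ and $w_\varphi=(u^1-w)/(1+\varphi)=0$. Now let $\varepsilon\to0$ in the three terms of (10).

1. We have $h^i\to u^i$ uniformly on $Q$, because $w-u^i$ is continuous on $Q$ and vanishes where $x\in K$.

2. The drift term is at most $T\varepsilon+\mathbb E\int_0^\tau e(X_t)\,dt=O(\varepsilon)$. This follows from the occupation times formula, since $\sigma$ is bounded below on $I_0$ and Tanaka's formula bounds the expected local times of $X$ at $\tau$ uniformly in the level [7, Chapter VI].

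3. Before $\tau$ we have $N(\beta v^\theta)=0$, by (5) and because $\beta$ depends only on $x$. For any $C^1$ function $\psi$, the variation of $N(\psi)$ on $[0,\tau)$ is at most $T\sup_H|\psi_\varphi|$. Dominated convergence therefore gives
$$\mathbb EN_{\zeta-}(h^\theta)=\mathbb E\int_{(0,\zeta)}(1-\beta(X_s))\,dN_s(w)+O(\varepsilon)\longrightarrow\mathbb E\int_{(0,\zeta)}1_K(X_s)\,dN_s(w).$$
The limit is zero, since $w=f$ and $w_\varphi=0$ on $Q\cap\{x\in K\}$.

This proves (9), and hence (c). ∎
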